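\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Minimal Topological Fields Need Not Be Strictly Minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
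A topological field is minimal if it has no strictly coarser Hausdorff ring topology. It is strictly minimal if it has no strictly coarser Hausdorff topology as a vector space over itself. The second property, introduced by Nachbin in 1949, implies the first. We show that the converse fails: every field of infinite transcendence degree carries a metrizable field topology that is minimal but not strictly minimal. In every characteristic there is also a complete, separable, metrizable example.

The topology is a form of convergence in probability along a tower of random partial places. These respect algebraic relations of low degree but may violate those of high degree, which allows them to separate polynomial from linear behaviour.
\end{abstract}

\maketitle

A line over $\mathbb R$, $\mathbb C$ or $\mathbb Q_p$ has only one Hausdorff vector space topology. Nachbin \cite{Nac} singled out the topological fields for which this remains true and called them \emph{strictly minimal}; Warner \cite{War} calls them \emph{straight}. They are exactly the scalars over which every linear functional with closed kernel is continuous. A strictly minimal field is in particular \emph{minimal}, meaning that no Hausdorff ring topology is strictly coarser than its own. To our knowledge, it has been open since Nachbin's paper whether the two notions agree for fields.

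We prove that they do not. \emph{Every field of infinite transcendence degree over its prime field has a metrizable field topology that is minimal but not strictly minimal} (Theorem~\ref{thm:main}). This applies, for instance, to the abstract fields $\mathbb R$, $\mathbb C$ and $\mathbb F_p((t))$. The completions are again such fields (Theorem~\ref{thm:complete}), so completeness does not restore the implication.

The room between the two notions can be described in elementary terms.

\begin{observation}\label{obs:room}
Let $B$ be a bounded subset of a non-discrete topological field. Let $Q_n$ be polynomials of bounded degree, with coefficients in $B$ and no constant term.
\begin{enumerate}[label=(\roman*)]
\item If $x_n\to0$ in a coarser ring topology, then $Q_n(x_n)\to0$ in that topology.
\item If $x_n\to0$ only in a coarser vector topology, the axioms guarantee this just for linear $Q_n$.
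\end{enumerate}
\end{observation}

Our task is therefore twofold. Every element that is not small must have a polynomial, of controlled degree, that is partly \emph{large}. This will prevent the element from becoming small in a coarser ring topology. At the same time, some elements must escape every linear test of this kind.

Two lines of earlier work frame the problem.
\begin{enumerate}[label=(\alph*)]
\item Kaplansky \cite{Kap} studied the topologies of type V, also called locally retrobounded. By a theorem of Kowalsky and D\"urbaum \cite{KD}, they are the topologies induced by absolute values and valuations; see \cite[Theorem B.1]{EP}. The non-discrete ones are strictly minimal, and they are the only non-discrete minimal field topologies that we have found in the literature. For recent uses of these notions, see \cite{MS}.
\item Many field topologies are not of type V. Williamson \cite{Wil} topologised $\mathbb C(t)$ by convergence in measure, and Mutylin \cite{Mut} and Kiltinen \cite{Kil} built locally unbounded topologies by inductive methods. These constructions do not address minimality.
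\end{enumerate}
Like Williamson's, our topology comes from a probability space. Its sample points, however, are only partially defined places. We also borrow a device from the graph decompositions of Linial and Saks \cite{LS}: a geometrically distributed threshold is much less likely to fall just at a given point than to fall beyond it.

\tableofcontents

\section{Preliminaries}

All fields are commutative. We use standard facts about dimensions of varieties and about ultraproducts.

\subsection{Topologies on a field}

\begin{definition}
Let $\tau$ be a Hausdorff field topology on $K$. A \emph{vector topology} over $(K,\tau)$ is a group topology $\sigma$ on $(K,+)$ for which multiplication $(K,\tau)\times(K,\sigma)\to(K,\sigma)$ is continuous.
\begin{enumerate}[label=(\roman*)]
\item $\tau$ is \emph{minimal} if it is the only Hausdorff ring topology contained in $\tau$.
\item $\tau$ is \emph{strictly minimal} if it is the only Hausdorff vector topology over $(K,\tau)$.
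\end{enumerate}
\end{definition}

Every vector topology is contained in $\tau$, since $x\mapsto x\cdot1$ is continuous. Every ring topology contained in $\tau$ is a vector topology, so (ii) implies (i).

By a \emph{neighbourhood} we always mean a neighbourhood of $0$. A set $B$ is \emph{bounded} if for each neighbourhood $W$ there is a neighbourhood $W'$ with $BW'\subseteq W$. The next lemma accounts for Observation~\ref{obs:room}(i).

\begin{lemma}\label{lem:bounded}
Let $\sigma\subseteq\tau$ be ring topologies on a field, with $\tau$ non-discrete. Every $\tau$-bounded set $B$ is $\sigma$-bounded.
\end{lemma}

\begin{proof}
Given a $\sigma$-neighbourhood $W$, choose another, $W_1$, with $W_1W_1\subseteq W$. As $W_1$ is also a $\tau$-neighbourhood, there is $t\ne0$ with $Bt\subseteq W_1$. Take $W'=tW_1$.
\end{proof}

\subsection{Places}

An \emph{$F$-place} $\Omega\to L\cup\{\infty\}$ is a place that fixes a common subfield $F$ pointwise. It commutes with non-constant polynomials and with M\"obius transformations over $F$, under the usual conventions about $\infty$.

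\begin{fact}[Chevalley; {\cite[Ch.~VII, \S3]{Lang}}]\label{fact:chev}
A homomorphism from a subring of a field $\Omega$ to an algebraically closed field $L$ extends to a place $\Omega\to L\cup\{\infty\}$.
\end{fact}

\subsection{Algebraic closure of bounded complexity}

Here and in Section~\ref{sec:lemmas}, $F$ is an algebraically closed field, and $L$ and $\Omega$ are algebraically closed extensions of it. Degrees of polynomials are total degrees.

\begin{definition}
Let $F\subseteq S\subseteq L$ and $l\ge1$. We write $S^{[l]}$ for the set of $z\in L$ such that
\[
P(Z,s)\ne0\ \text{ in }L[Z],\qquad P(z,s)=0
\]
for some $s\in S^l$ and some $P\in F[Z,Z_1,\dots,Z_l]$ of degree at most $l$. The same notation is used in $\Omega$.
\end{definition}

Thus $S\subseteq S^{[1]}\subseteq S^{[2]}\subseteq\cdots$ and $F^{[l]}=F$. The set $S^{[2]}$ contains the sums, differences and products of pairs from $S$, and the finite images of elements of $S$ under M\"obius transformations over $F$. If $x\in S$ and $Q\in F[X]$ has degree at most $l$, then $Q(x)\in S^{[l]}$.

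\begin{definition}
A \emph{filtration} is a sequence $C_0\supseteq C_1\supseteq\cdots$ of sets containing $F$. It is \emph{$l$-closed} if $C_{i+1}^{[l]}\subseteq C_i$ for all $i$. The \emph{weight} of $z$ is
\[
w(z)=\inf\{2^{-i}\mid z\in C_i\},
\]
with $w(z)=1$ if $z\notin C_0$.
\end{definition}

\begin{definition}
Let $\psi\colon\Omega\to L\cup\{\infty\}$ be an $F$-place. A set $S$ with $F\subseteq S\subseteq\Omega$ is \emph{$m$-faithful} if $\psi$ is finite on $S$ and
\[
P(s)\ne0\ \Longrightarrow\ P(\psi s)\ne0
\]
for all $s\in S^m$ and all $P\in F[Z_1,\dots,Z_m]$ of degree at most $m$.
\end{definition}

In particular, $\psi$ is injective on any $2$-faithful set.

\section{Preliminary lemmas on relations of bounded degree}\label{sec:lemmas}

We need two ways of enlarging a faithful set. The first is to adjoin roots.

\begin{lemma}\label{lem:closure}
For all $l,m$ there is $m'$, depending only on $l$ and $m$, with the following property. If $S$ is $m'$-faithful, then $S^{[l]}$ is $m$-faithful and $\psi(S^{[l]})=\psi(S)^{[l]}$.
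\end{lemma}

\begin{proof}
There is $m'\ge lm$ such that $P(z)\in S^{[m']}$ whenever $z\in(S^{[l]})^m$ and $\deg P\le m$, for all $F$, $\Omega$ and $S$. Otherwise, take an ultraproduct of counterexamples as $m'\to\infty$. In it, the entries of $z$ are algebraic over $F(s)$, for a tuple $s$ of length $lm$, while $P(z)$ is transcendental over $F(s)$. This is absurd.

Let $S$ be $m'$-faithful. A non-zero element of $S^{[m']}$ is a root of a non-zero polynomial whose non-zero coefficients are units in the valuation ring of $\psi$. It is therefore a unit itself. Hence $S^{[l]}$ is $m$-faithful.

Finally, let $s\in S^l$ and $\deg P\le l$. Then $P(Z,s)$ and $P(Z,\psi s)$ have non-zero coefficients in the same positions. When they are non-zero, $\psi$ carries the linear factors of the first to those of the second. This gives the stated equality.
\end{proof}

The second way is to adjoin values of a general polynomial. The point of the next lemma is that the set $C$ is arbitrary, and may be infinite.

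\begin{lemma}[General Values Lemma]\label{lem:general}
For every $m$ there are integers $D$ and $l$, depending only on $m$, with the following property. Suppose that we are given:
\begin{itemize}
\item a family of polynomials $Q_j=\sum_{d=1}^Dq_{j,d}X^d\in F[X]$, with all the $q_{j,d}$ algebraically independent over the prime field;
\item a set $C$ with $F\subseteq C\subseteq L$, and a tuple $g\in L^m$;
\item distinct elements $x_1,\dots,x_p\in L\setminus C^{[l]}$, where $1\le p\le m$.
\end{itemize}
Call $j$ \emph{exceptional} if there are $c\in C^m$ and a polynomial $P$ over $F$, of degree at most $m$, with
\[
P(Y_1,\dots,Y_p,g,c)\ne0\ \text{ in }L[Y],\qquad P\bigl(Q_j(x_1),\dots,Q_j(x_p),g,c\bigr)=0 .
\]
Then only finitely many $j$ are exceptional.
\end{lemma}

\begin{proof}
Put $M=\binom{3m}{m}$ and $D=m(M+1)$. For a $D$-tuple $q$, write $Q_q=\sum_{d=1}^D q_dX^d$ and $\pi(q)=(Q_q(x_1),\dots,Q_q(x_p))$.

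\smallskip
\textbf{Step 1.} \emph{Let $F'\subseteq L$ be an algebraically closed subfield containing none of the $x_i$. Call $q\in F'^D$ bad if some $P\in F'[Y,Z]$ of degree at most $m$ satisfies $P(Y,g)\ne0$ and $P(\pi(q),g)=0$. Then some non-zero polynomial of degree at most $mM$ vanishes on all bad $q$.}

Within the polynomials in $F'[Y,Z]$ of degree at most $m$, choose a linear complement $W$ to $\{P\mid P(Y,g)=0\}$. Then $\dim W\le M$. A point $q$ is bad exactly when the $F'$-linear map
\[
e_q\colon W\to L,\qquad P\mapsto P(\pi(q),g)
\]
is not injective. Expanding in an $F'$-basis of $L$, we can write $e_q$ as a finite matrix whose entries are polynomials in $q$ of degree at most $m$. It suffices to find one $q$ that is not bad, for then a suitable maximal minor is the required polynomial.

Fix $P\in W\setminus\{0\}$. We claim that the closed set $\{q\mid e_q(P)=0\}$ has codimension greater than $M$. Suppose that an irreducible component $\mathcal Z$ has codimension at most $M$. Let $T$ be its tangent space at a smooth point, regarded as a space of polynomials $Q_q$. Since $D-p+1>pM$, there is a non-zero $f\in F'[X]$, with no constant term and of degree at most $D-p+1$, such that
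\[
f,\ Xf,\ \dots,\ X^{p-1}f\in T .
\]
Each $f(x_i)$ is non-zero, because $x_i$ is transcendental over $F'$. By the Vandermonde determinant, the images of these $p$ polynomials under the linear map $\pi$ span $L^p$ over $L$. So $\pi$, restricted to the base change $\mathcal Z_L$, has surjective differential at a smooth point, and is dominant. But $P(\pi(q),g)$ vanishes on $\mathcal Z$, hence on $\mathcal Z_L$. This forces $P(Y,g)=0$, a contradiction.

The set $\{(q,P)\mid P\ne0,\ e_q(P)=0\}$ therefore has dimension less than $(D-M)+M$. It cannot project onto $F'^D$, and Step 1 follows.

\smallskip
\textbf{Step 2.} Let $s$ be the number of monomials of degree at most $mM$ in $D$ variables. For any $s$ distinct indices, the matrix of values of these monomials at the points $q_j=(q_{j,d})_d$ is invertible, by algebraic independence. We show that, for large $l$, fewer than $s$ indices are exceptional.

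If not, there are counterexamples for arbitrarily large $l$, and we may assume that they share the same $p$. Each has $s$ exceptional indices, with witnesses $c_1,\dots,c_s\in C^m$. Take an ultraproduct as $l\to\infty$. Since $x_i\notin C^{[l]}$ in the factors, each $x_i$ is transcendental over $F(c_1,\dots,c_s)$ in the ultraproduct. Let $F'$ be the algebraic closure of that field. The $s$ points $q_j$ are all bad, and their matrix of monomials is still invertible. This contradicts Step 1.
\end{proof}

The lemma remains true if $l$ is increased.

\section{Random Partial Places}\label{sec:places}

\subsection{Parameters and the tower}

\begin{convention}[Parameters]\label{conv:par}
For $r\ge1$ put $\alpha_r=4^{-r}$ and $\lambda_r=1-2\alpha_r$. Let $h_r$ be a random integer with
\[
\Pr(h_r=h)=\alpha_r(1-\alpha_r)^h\qquad(h\ge0).
\]
Since $1-\alpha_r<\lambda_{r+1}<1$, we can fix an integer $H_r\ge1$ with
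\begin{equation}\label{eq:H}
\E\bigl[\lambda_{r+1}^{H_r-h_r}\bigr]\le2^{-r-1}.
\end{equation}
Put $m_1=5$ and $l_0=2$. Given $m_r$, let $D_r$ and $l_r$ be as in Lemma~\ref{lem:general}, with $l_r\ge\max(D_r,l_{r-1})$. By repeated use of Lemma~\ref{lem:closure}, choose $m_{r+1}\ge m_r$ so large that the following holds. Starting from any $m_{r+1}$-faithful set, $H_r$ successive applications of $(-)^{[l_r]}$ give an $m_r$-faithful set, and each application commutes with $\psi$.
\end{convention}

\begin{convention}[The tower]\label{conv:tower}
Let $K$ be a field of infinite transcendence degree $\kappa$ over its prime field. Its algebraic closure $\overline K$ has cardinality $\kappa$. List a transcendence basis of $K$ as
\[
q_{r,j,d}\quad(r\ge1,\ j<\kappa,\ 1\le d\le D_r),\qquad a_n\quad(n\ge0).
\]
Let $K_0\subseteq\overline K$ be the algebraic closure of the field generated by the $q_{r,j,d}$, and let $K_{n+1}$ be the algebraic closure of $K_n(a_n)$. Then $\overline K=\bigcup_nK_n$. We call the extension $K_{n+1}/K_n$ \emph{level $n$}, and we put
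\[
Q_{r,j}=\sum_{d=1}^{D_r}q_{r,j,d}X^d\in(K\cap K_0)[X].
\]
Finally, attach a finite set $X_j\subseteq\overline K$ to each $j<\kappa$, so that every finite subset of $\overline K$ occurs $\kappa$ times. A set of indices is \emph{rich} if every finite subset still occurs $\kappa$ times within it.
\end{convention}

When working at level $n$ we write $F=K_n$, $L=K_{n+1}$ and $a=a_n$. Each level will receive a countable probability space. For each outcome there will be a filtration $(C_i)$ of $L$ and a \emph{value map} $v\colon C_0\to F\cup\{\infty\}$.

At an \emph{even} level there is just one outcome. We take $C_i=L$ for all $i$, and let $v$ be an $F$-place with $v(a)=\infty$. Since $L$ is algebraic over $F(a)$, the value group embeds in $\mathbb Q$. Hence
\begin{equation}\label{eq:even}
\text{for every $z\in L^\times$, we have $v(a^ez)=\infty$ for all large integers $e$.}
\end{equation}
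The work lies in the odd levels.

\subsection{The filtrations at odd levels}

Fix an odd $n$, an integer $r\geq 1$, and a set $R$ with $F\subseteq R\subseteq L$. The \emph{batch} of an index $j$ is the family
\[
Q_{r,j}(x),\qquad x\in(X_j\cap L)\setminus R^{[l_r]} .
\]
Call a well-ordered set $J$ of indices \emph{admissible} if no $j\in J$ is exceptional in the sense of Lemma~\ref{lem:general}, for any of the following data:
\begin{itemize}
\item $m=m_r$ and $C=R$;
\item distinct $x_1,\dots,x_p\in(X_j\cap L)\setminus R^{[l_r]}$, with $1\le p\le m_r$;
\item a tuple $g$ drawn from $a$ and the batches of the earlier members of $J$.
\end{itemize}

\begin{lemma}\label{lem:rich}
Every rich set has a rich subset that is admissible in some well-ordering.
\end{lemma}

\begin{proof}
List the finite subsets of $\overline K$ in order type $\kappa$, each $\kappa$ times. On reaching a set $X$, choose an unused index $j$ from the given rich set, with $X_j=X$, that is not exceptional for any of the above data. There are fewer than $\kappa$ choices of data at this point, and each excludes finitely many indices. So such a $j$ exists.
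\end{proof}

\begin{construction}\label{cons:layers}
An outcome at the odd level $n$ is a tuple $(h_n,\dots,h_1)$ of independent random integers, distributed as in Convention~\ref{conv:par}. Start with the constant filtration $C_i=F$, and apply the following \emph{layer $r$} for $r=n,n-1,\dots,1$ in turn.
\begin{enumerate}[label=(\roman*)]
\item \emph{Raise.} Extend the current filtration to negative indices by $C_{i-1}=C_i^{[l_r]}$ for $i\le0$. Put $R_i=C_{i-H_r}$ for $i\ge-1$.
\item \emph{Cut.} Put $R=R_{h_r}$, and choose a rich admissible set $J=J(n;h_n,\dots,h_r)$ for $R$ and $r$.
\item \emph{Adjoin.} The new filtration is
\[
C'_0=R_{h_r}\cup\{\text{members of the batches of all }j\in J\},\qquad C'_i=R_{h_r+i}\quad(i\ge1).
\]
\end{enumerate}
Since $l_r\le l_{r+1}$, induction shows that $R_{i+1}^{[l_r]}\subseteq R_i$ for $i\ge-1$, and that the new filtration is $l_r$-closed. It equals $F$ from some index on. The filtration attached to the outcome is the one left after layer $1$.

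We coordinate the choices in (ii) as follows. There are countably many tuples $(n;h_n,\dots,h_r)$ over all odd levels. List them so that each comes after its initial segments. By Lemma~\ref{lem:rich}, we can choose each $J$ inside the one preceding it in this list.
\end{construction}

Call $j$ \emph{suitable} for $x\in L$, for $r\le n$ and for the outcome $(h_n,\dots,h_1)$ if $x\in X_j$ and $j\in J(n;h_n,\dots,h_r)$. At even levels, every index counts as suitable. The sets $J$ are nested and rich, so:
\begin{equation}\label{eq:suitable}
\parbox{0.82\textwidth}{for any finitely many elements and outcomes, at any levels $n\ge r$, infinitely many indices $j$ are suitable for all of them at once.}
\end{equation}

\subsection{The value maps at odd levels}

We would like to send every adjoined element to $\infty$. An actual place need not be able to do this, because these elements are algebraically dependent over $F$. We therefore lift the construction to a field in which they are independent.

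Fix an outcome. Take independent indeterminates over $F$: one called $T_a$, and one $T_{r,j,x}$ for each member $Q_{r,j}(x)$ of a batch adjoined in layer $r$. Let $\Omega$ be an algebraic closure of the field that they generate over $F$. By Fact~\ref{fact:chev} there are $F$-places
\begin{align*}
\psi&\colon\Omega\to L\cup\{\infty\}, & \psi(T_a)&=a,\quad\psi(T_{r,j,x})=Q_{r,j}(x),\\
\nu&\colon\Omega\to F\cup\{\infty\}, & \nu(T_{r,j,x})&=\infty .
\end{align*}
Repeat Construction~\ref{cons:layers} inside $\Omega$, with the same cuts, adjoining $T_{r,j,x}$ in place of $Q_{r,j}(x)$. Denote the resulting sets by $\wt C_i$ and $\wt R_i$. These filtrations are again $l_r$-closed after layer $r$.

\begin{lemma}\label{lem:lift}
After layer $r$, the set $\wt C_0\cup\{T_a\}$ is $m_r$-faithful and $\psi(\wt C_i)=C_i$ for all $i\ge0$. Also, in layer $r$ we have $\psi(\wt R_i)=R_i$ for all $i\ge0$.
\end{lemma}

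\begin{proof}
At the start, $F\cup\{T_a\}$ is $m$-faithful for every $m$, as $a$ is transcendental over $F$. Suppose that $\wt C_0\cup\{T_a\}$ is $m_{r+1}$-faithful and $\psi(\wt C_i)=C_i$ when layer $r$ begins. By the choice of $m_{r+1}$, the set $\wt R_0\cup\{T_a\}$ is $m_r$-faithful and $\psi(\wt R_i)=R_i$ for $i\ge0$.

Now add the batches to $\wt R_{h_r}\cup\{T_a\}$ in the order of $J$. We check by transfinite induction that the set stays $m_r$-faithful. Limit steps are immediate. When the batch of $j$ is added, consider a non-zero polynomial expression of degree at most $m_r$ in at most $m_r$ elements, some of them new. Write it as
\[
P(T_{r,j,x_1},\dots,T_{r,j,x_p},\wt g,\wt c\,),
\]
where the $x_i$ are distinct, $\wt c$ comes from $\wt R_{h_r}$, and $\wt g$ comes from $T_a$ and earlier batches. Some coefficient of $P(Y,\wt g,\wt c\,)$ is non-zero. It is an expression of degree at most $m_r$ in at most $m_r$ old elements, so its image under $\psi$ is non-zero. Thus $P(Y,\psi\wt g,\psi\wt c\,)\ne0$. Since $j$ is not exceptional, this polynomial does not vanish at $(Q_{r,j}(x_1),\dots,Q_{r,j}(x_p))$, as required.
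\end{proof}

For the final filtration, $\psi$ therefore maps $\wt C_0$ bijectively onto $C_0$. Let $\wt x$ be the lift of $x\in C_0$, and define
\[
v(x)=\nu(\wt x).
\]

\begin{proposition}\label{prop:partial}
At every level and for every outcome, $v$ fixes $F$ and $w$ vanishes on $F$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $w(x),w(y)<1$ and $*\in\{+,-,\times\}$, then $x*y\in C_0$ and $w(x*y)\le2\max(w(x),w(y))$. If also $v(x)$ and $v(y)$ are finite, then $v(x*y)=v(x)*v(y)$.
\item If $w(x)<1$ and $\mu$ is a M\"obius transformation over $F$ with $\mu(x)\ne\infty$, then $\mu(x)\in C_0$, $w(\mu(x))\le2w(x)$ and $v(\mu(x))=\mu(v(x))$.
\item At odd levels, the map $C_0\times C_0\to L$, $(x,x')\mapsto x+x'a$, is injective. In particular $a\notin C_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Even levels are clear, so consider an odd one. If $x,y\in C_{i+1}$, then $\wt x*\wt y$ and $\mu(\wt x)$ lie in $\wt C_{i+1}^{[2]}\subseteq\wt C_i$. They are thus the lifts of $x*y$ and $\mu(x)$. This gives (i) and (ii).

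For (iii), suppose $x+x'a=y+y'a$. By $5$-faithfulness, $\wt x+\wt x'T_a=\wt y+\wt y'T_a$. The set $\wt C_0$ is algebraic over the field generated by the other indeterminates, so $\wt x=\wt y$ and $\wt x'=\wt y'$. Finally, $a\in C_0$ would give the two representations $a+0\cdot a=0+1\cdot a$.
\end{proof}

\subsection{Passing through or blowing up}

Consider the fate of $Q_{r,j}(x)$ in layer $r$. If $x$ lies well inside the cut, then so does $Q_{r,j}(x)$, and it receives its expected value. If $x$ lies well outside, then $Q_{r,j}(x)$ is adjoined and receives the value $\infty$. In between we have no control. The next proposition says that all losses are small \emph{relative to the probability of the second case}. This relative bound is what allows us to sum over arbitrarily many levels.

\begin{proposition}\label{prop:dichotomy}
Let $2\le r\le n$ and $x\in L$, and put $\eps_r=2^{2-r}$. On the probability space of level $n$ there are an event $\mathcal B$ and a random variable $\varphi\in[0,1]$ with
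\[
\E[\varphi]\le\eps_r\Pr(\mathcal B)
\]
and with the following property. For each outcome with $\varphi<1$, and each suitable $j$, the polynomial $Q=Q_{r,j}$ satisfies $w(Q(x))\le\varphi$, and:
\begin{enumerate}[label=(\roman*)]
\item if $\mathcal B$ occurs, then $v(Q(x))=\infty$;
\item otherwise, $w(x)\le\varphi$ and $v(Q(x))=Q(v(x))$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $n$ is even or $x\in F$, take $\mathcal B=\emptyset$ and $\varphi=0$. Assume from now on that $n$ is odd and $x\notin F$.

We first follow an element through the layers after $r$. Layer $t$ sends $\wt C_i$ into the new $\wt C_{i+H_t-h_t}$, provided that this index is non-negative. For $i\ge0$, start at $i$ and add $H_t-h_t$ for $t=r-1,\dots,1$ in turn. Put $\Pi_r(i)=1$ if the running total is ever negative. Otherwise put $\Pi_r(i)=2^{-d}$, where $d$ is the final total. In the second case, an element lying in $\wt C_i$ after layer $r$ lies in the final $\wt C_d$. We claim that
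\begin{equation}\label{eq:survive}
\E[\Pi_r(i)]\le2^{-r}\lambda_r^{\,i}\qquad(r\ge2).
\end{equation}
We have $\Pi_1(i)=\lambda_1^i$, so inductively we may assume $\E[\Pi_{r-1}(i')]\le\lambda_{r-1}^{i'}$ for $i'\ge0$. Condition on $h_{r-1}$ and put $i'=i+H_{r-1}-h_{r-1}$. The conditional expectation of $\Pi_r(i)$ is at most $\lambda_{r-1}^{i'}\le\lambda_r^{i'}$ if $i'\ge0$, and it is $1\le\lambda_r^{i'}$ if $i'<0$. Now \eqref{eq:H} gives \eqref{eq:survive}.

Next, condition on $h_n,\dots,h_{r+1}$. This fixes the sets $R_i$ of layer $r$. Let $i$ be the largest index with $x\in R_i$, and put $i=-2$ if $x\notin R_{-1}$. Write $h=h_r$.

\smallskip
\textbf{Case 1,} $h\ge i+2$. This is the event $\mathcal B$. Here $x\notin R_{h-1}$, so $x\notin R_h^{[l_r]}$. For suitable $j$, the indeterminate $T_{r,j,x}$ is adjoined to $\wt C_0$. Put $\varphi=\Pi_r(0)$. If $\varphi<1$, then $T_{r,j,x}$ is the final lift of $Q(x)$, so $w(Q(x))\le\varphi$ and (i) holds.

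\smallskip
\textbf{Case 2,} $h\le i-1$. Choose $\xi\in\wt R_i$ with $\psi(\xi)=x$. As $D_r\le l_r$, both $\xi$ and $Q(\xi)$ lie in $\wt R_{i-1}$, hence in $\wt C_{i-1-h}$ after layer $r$. Put $\varphi=\Pi_r(i-1-h)$. If $\varphi<1$, then $\xi$ and $Q(\xi)$ are the final lifts of $x$ and $Q(x)$, so $w(Q(x))\le\varphi$ and (ii) holds.

\smallskip
\textbf{Case 3,} $h\in\{i,i+1\}$. Put $\varphi=1$.

\smallskip
Write $\alpha=\alpha_r$, $\lambda=\lambda_r$ and $\beta=1-\alpha$, so that $\beta-\lambda=\alpha$. Conditionally, Case 1 has probability $\beta^{i+2}$, and Case 3 has probability at most $2\alpha\beta^i$. For Case 2 we use
\[
\sum_{0\le h<i}\alpha\beta^h\lambda^{i-1-h}\le\frac{\alpha\beta^i}{\beta-\lambda}=\beta^i .
\]
By \eqref{eq:survive}, and since $\beta^{-2}\le2$ and $4\alpha\le2^{-r}$, the conditional expectation of $\varphi$ is at most
\[
2^{-r}\beta^{i+2}+2^{-r}\beta^i+2\alpha\beta^i\le(3\cdot2^{-r}+4\alpha)\beta^{i+2}\le\eps_r\beta^{i+2}.
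\]
Averaging over $h_n,\dots,h_{r+1}$ finishes the proof.
\end{proof}

\section{A Minimal Topology That Is Not Strictly Minimal}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $K$ be a field of infinite transcendence degree over its prime field. There is a non-discrete metrizable field topology $\tau$ on $K$ such that:
\begin{enumerate}[label=(\roman*)]
\item no Hausdorff ring topology on $K$ is strictly coarser than $\tau$;
\item some metrizable vector topology over $(K,\tau)$ is strictly coarser than $\tau$.
\end{enumerate}
\end{theorem}

Roughly, an element will be small if, with high probability, it can be evaluated down the tower at little cost and the result is $0$. We first make this precise and then prove the two assertions in turn.

\subsection{The topology}

Choose outcomes independently at all levels, and write $w_n$ and $v_n$ for the weight and value map at level $n$. Every random variable below depends on only finitely many levels.

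\begin{construction}\label{cons:topology}
For $x\in\overline K$, define random elements $x_n\in K_n$ by downward recursion. Put $x_n=x$ whenever $x\in K_n$. Otherwise put $x_n=v_n(x_{n+1})$, provided that the right side is defined and finite; if it is not, $x_n$ is undefined. Set
\[
\cost_k(x)=\min\Bigl(1,\sum_{n\ge k}w_n(x_{n+1})\Bigr)
\]
if $x_k$ is defined, and $\cost_k(x)=1$ if not. Let $\gamma_k(x)=\cost_k(x)$ if $x_k$ is defined and equals $0$, and let $\gamma_k(x)=1$ otherwise. Finally, put
\[
\|x\|_k=\E[\gamma_k(x)],\qquad V_k=\{x\in\overline K\mid\|x\|_k<4^{-k}\}.
\]
\end{construction}

For $*\in\{+,-,\times\}$, applying Proposition~\ref{prop:partial}(i) at each level gives
\begin{equation}\label{eq:calculus}
\cost_k(x)+\cost_k(y)<1\ \Longrightarrow\
\begin{cases}
(x*y)_k=x_k*y_k,\\
\cost_k(x*y)\le2\bigl(\cost_k(x)+\cost_k(y)\bigr).
\end{cases}
\end{equation}

\begin{proposition}\label{prop:topology}
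The sets $V_k\cap K$ form a neighbourhood base for a non-discrete metrizable field topology $\tau$ on $K$. Each $K_k\cap K$ is $\tau$-bounded.
\end{proposition}

\begin{proof}
If $x_{k+1}=0$, then $x_k=0$ at no further cost. Hence $\|x\|_k\le\|x\|_{k+1}$. Also $\|0\|_k=0$, and $\|x\|_k=1$ for $x\in K_k^\times$. So the $V_k$ decrease, with intersection $\{0\}$.

We claim that, for $c\in K_k$, and for $x\ne-1$ in the last inequality,
\[
\|x*y\|_k\le2(\|x\|_k+\|y\|_k),\qquad\|cx\|_k\le2\|x\|_k,\qquad\Bigl\|\frac{x}{1+x}\Bigr\|_k\le2\|x\|_k .
\]
Each of these holds outcome by outcome for $\gamma_k$, and is trivial when the right side is at least $1$. The first two follow from \eqref{eq:calculus}, since $\cost_k(c)=0$. For the third, note that $x_k=0$ implies $x_n\ne-1$ for all $n\ge k$, and apply Proposition~\ref{prop:partial}(ii) at each level.

It follows that $V_k$ contains $V_{k+1}\pm V_{k+1}$, $V_{k+1}V_{k+1}$ and $K_kV_{k+1}$, and also $x/(1+x)$ for $x\in V_{k+1}$. These are the axioms for a neighbourhood base of a field topology, and they show that each $K_k$ is bounded. The topology is Hausdorff and first countable, hence metrizable. It is not discrete on $K$, because $\|a_k^{-1}\|_k=0$ for even $k$.
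\end{proof}

\subsection{First Half: No Coarser Ring Topology}

Given an element $x$ that is not small, we now find a polynomial in $x$ that is large with substantial probability.

\begin{lemma}[Inversion Lemma]\label{lem:inversion}
Let $k$ be even, $2\le r\le k$ and $x\in K$. There are an index $j$ and an integer $e\ge1$ such that
\[
\rho=\frac{1}{1+a_k^e\,Q_{r,j}(x)}
\]
is defined and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\E[\cost_0(\rho)]\le5\eps_r$.
\item There is an event $A$, depending on finitely many levels, all above $k$, such that $\rho_k=0$ on $A$ and $\Pr(A)\ge\|x\|_{k+1}-4\eps_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eps=\eps_r$, and choose $n_0>k+1$ with $x\in K_{n_0}$. We walk down the levels $n=n_0-1,\dots,k+1$. At level $n$, let $\mathcal B_n$ and $\varphi_n$ be given by Proposition~\ref{prop:dichotomy} for the current element $x_{n+1}$. The walk \emph{stops} there if $\varphi_n=1$, if $\mathcal B_n$ occurs, or if $v_n(x_{n+1})=\infty$. Otherwise $x_n$ is defined and the walk goes on. Let $\Phi$ be the sum of $\varphi_n$ over the visited levels.

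Whether level $n$ is visited, and with which element, depends only on the higher levels. Moreover, $\mathcal B_n$ occurs for at most one visited level. Hence
\[
\E[\Phi]\le\eps\sum_n\Pr(n\text{ is visited and }\mathcal B_n\text{ occurs})\le\eps .
\]
Choose a finite set $\Gamma$ of joint outcomes for the levels $k+1,\dots,n_0-1$, of probability at least $1-\eps$. The event $\mathcal G=\Gamma\cap\{\Phi<1/2\}$ then has probability at least $1-3\eps$.

Let $X$ be the finite set of elements $x_n$, with $k+1\le n\le n_0$, produced by walks from $\Gamma$. For $z\ne0$, the equation $Q_{r,j}(z)=0$ is a non-trivial linear condition on $(q_{r,j,d})_d$. By algebraic independence it holds for fewer than $D_r$ indices $j$. By \eqref{eq:suitable}, we can therefore choose $j$ suitable at every step of every walk from $\Gamma$, and such that $Q=Q_{r,j}$ has no non-zero root in $X$. By \eqref{eq:even}, we can then choose $c=a_k^e$ so that
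\[
1+cQ(z)\ne0\quad(z\in X),\qquad v_k(cQ(z))=\infty\quad(z\in X\cap K_{k+1}^\times).
\]
Put $\mu(Y)=1/(1+cY)$. This is a M\"obius transformation over $K_{k+1}$, and $\rho=\mu(Q(x))$.

Fix an outcome in $\mathcal G$. Suppose that level $n$ is visited and $\rho_{n+1}=\mu(Q(x_{n+1}))$, as is the case for $n=n_0-1$. Propositions~\ref{prop:dichotomy} and~\ref{prop:partial}(ii) give $w_n(\rho_{n+1})\le2\varphi_n$ and
\[
\rho_n=
\begin{cases}
\mu(\infty)=0&\text{if the walk stops at level $n$,}\\
\mu(Q(x_n))&\text{otherwise.}
\end{cases}
\]
If the walk never stops, then $\rho_{k+1}=\mu(Q(x_{k+1}))$. Level $k$ is even and costs nothing. By the choice of $c$, it gives $\rho_k=0$ if $x_{k+1}\ne0$, and $\rho_k=1$ if $x_{k+1}=0$.

In every case $\rho_k\in\{0,1\}$, so the levels below $k$ cost nothing either. Thus $\cost_0(\rho)\le2\Phi$ on $\mathcal G$, and $\E[\cost_0(\rho)]\le2\eps+3\eps$. This proves (i).

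Let $A$ be the part of $\mathcal G$ on which the walk either stops or ends with $x_{k+1}\ne0$. We have just seen that $\rho_k=0$ on $A$. On $\mathcal G\setminus A$ we have $x_{k+1}=0$, and Proposition~\ref{prop:dichotomy}(ii) gives $\gamma_{k+1}(x)\le\Phi$. Hence $\|x\|_{k+1}\le\Pr(A)+\eps+3\eps$, which proves (ii).
\end{proof}

Multiplying several such elements, taken from disjoint ranges of levels, raises the probability of vanishing towards $1$.

\begin{proposition}\label{prop:minimal}
The topology $\tau$ is minimal.
\end{proposition}

\begin{proof}
Suppose that $\sigma\subsetneq\tau$ is a Hausdorff ring topology on $K$. Then some $V_{k_0}$ contains no $\sigma$-neighbourhood. Put $\delta=4^{-k_0}$. Every $\sigma$-neighbourhood contains an $x$ with $\|x\|_k\ge\delta$ for all $k\ge k_0$.

Make the following choices, in order:
\begin{itemize}
\item a $\sigma$-neighbourhood $U$ with $1\notin U(1+U)$;
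\item $k'\ge k_0$ with $V_{k'}\cap K\subseteq U$, and $\eta=4^{-k'}$;
\item $N$ with $(1-\delta/2)^N<\eta/2$;
\item $r\ge2$ with $4\eps_r\le\delta/2$ and $5N2^N\eps_r<\eta/2$;
\item a $\sigma$-neighbourhood $U'$ such that any product of $N$ elements of $1+U'$ lies in $1+U$.
\end{itemize}
The polynomials $a_k^eQ_{r,j}$ have degree $D_r$ and no constant term. Their coefficients lie in $K_{k+1}\cap K$, which is $\sigma$-bounded by Lemma~\ref{lem:bounded}. So for each $k$ there is a $\sigma$-neighbourhood $U_k$ with
\[
a_k^e\,Q_{r,j}(x)\in U'\qquad\text{for all $e$, all $j$ and all $x\in U_k$.}
\]

For $i=1,\dots,N$ in turn, choose an even $k_i\ge\max(r,k')$ above all levels on which $A_1,\dots,A_{i-1}$ depend. Choose $x^{(i)}\in U_{k_i}$ with $\|x^{(i)}\|_{k_i+1}\ge\delta$. Lemma~\ref{lem:inversion} supplies $\rho^{(i)}\in K$ and an event $A_i$. The events $A_i$ are independent, and each has probability at least $\delta/2$.

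Let $y=\rho^{(1)}\cdots\rho^{(N)}$. Each $1/\rho^{(i)}$ lies in $1+U'$, so $y^{-1}\in1+U$. On the other hand, put $\Lambda=2^N\sum_i\cost_0(\rho^{(i)})$. If $\Lambda<1$, repeated use of \eqref{eq:calculus} gives
\[
y_{k'}=\prod_i\rho^{(i)}_{k'},\qquad\cost_{k'}(y)\le\Lambda .
\]
The product is $0$ whenever some $A_i$ occurs. Hence $\gamma_{k'}(y)\le\Lambda$ on $\bigcup_iA_i$, and
\[
\|y\|_{k'}\le5N2^N\eps_r+(1-\delta/2)^N<\eta .
\]
So $y\in U$, and $1=y\cdot y^{-1}\in U(1+U)$. This contradicts the choice of $U$.
\end{proof}

\subsection{Second Half: A Coarser Vector Topology}

At each odd level, Proposition~\ref{prop:partial}(iii) lets us extend the value map and the weight from $C_0$ to $C_0+C_0a$:
\[
v^\flat(x+x'a)=v(x),\qquad w^\flat(x+x'a)=\max(w(x),w(x'))\qquad(x,x'\in C_0).
\]
Put $w^\flat=1$ elsewhere, and leave the even levels unchanged. Run Construction~\ref{cons:topology} with $v^\flat$ and $w^\flat$. Call the resulting functions $|\cdot|_k$, and put $W_k=\{z\in\overline K\mid|z|_k<4^{-k}\}$.

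\begin{proposition}\label{prop:vector}
The sets $W_k\cap K$ form a neighbourhood base for a metrizable vector topology $\sigma$ over $(K,\tau)$. The sequence $a_1,a_3,a_5,\dots$ tends to $0$ in $\sigma$ but not in $\tau$.
\end{proposition}

\begin{proof}
As before, the $W_k$ decrease, with intersection $\{0\}$. Since $v^\flat$ and $w^\flat$ agree with $v$ and $w$ on $C_0$, we have $|z|_k\le\|z\|_k$. Thus $V_k\subseteq W_k$.

Apply Proposition~\ref{prop:partial}(i) to the two components of $x+x'a$ separately. This shows that the same statement holds for $v^\flat$ and $w^\flat$ in two situations: for sums and differences, and for a product $yz$ in which $w(y)<1$ and $w^\flat(z)<1$. Going down the levels and taking expectations, we obtain
\[
|z\pm z'|_k\le2(|z|_k+|z'|_k),\qquad|yz|_k\le2(\|y\|_k+|z|_k),\qquad|cz|_k\le2|z|_k\quad(c\in K_k).
\]
So $W_k$ contains $W_{k+1}\pm W_{k+1}$, $V_{k+1}W_{k+1}$ and $K_kW_{k+1}$. In particular the $W_k\cap K$ define a metrizable group topology $\sigma\subseteq\tau$. For fixed $c,z_0\in K$ we have
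\[
(c+y)(z_0+z)-cz_0=cz+yz_0+yz ,
\]
and each term on the right tends to $0$ in $\sigma$ as $y\to0$ in $\tau$ and $z\to0$ in $\sigma$. Hence $\sigma$ is a vector topology.

Let $n$ be odd. At level $n$, the element $a_n=0+1\cdot a_n$ has $v^\flat(a_n)=0$ and $w^\flat(a_n)=0$, for every outcome. So $|a_n|_n=0$ and $a_n\in W_n$. However, $a_n\notin C_0$ for every outcome, so $\|a_n\|_0=1$ and $a_n\notin V_0$.
\end{proof}

\textbf{Propositions~\ref{prop:topology}, \ref{prop:minimal} and~\ref{prop:vector} together prove Theorem~\ref{thm:main}.}

\section{Complete Fields}

The completion of a topological field is in general only a ring. Minimality rules out this difficulty.

\begin{theorem}\label{thm:complete}
Let $(K,\tau)$ be as constructed above. Its completion $\widehat K$ is a complete metrizable topological field that is minimal but not strictly minimal. In particular, every characteristic has a separable example of this kind.
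\end{theorem}

\begin{proof}
We use the fact that a continuous biadditive map of Hausdorff abelian groups extends continuously to the completions \cite[Ch.~III, \S6.5]{Bou}. In particular, $\widehat K$ is a topological ring.

\smallskip
\emph{$\widehat K$ is a field.} Let $I\ne\widehat K$ be a closed ideal. The map $K\to\widehat K/I$ is injective and continuous, so it is a topological embedding by minimality. A sequence in $K$ that converges to a point of $I$ must then tend to $0$. Hence $I=0$.

Let $x\in\widehat K$ be non-zero. It follows that $xK$ is dense in $\widehat K$. We claim that if $y_n\in K$ and $y_nx\to0$, then $y_n\to0$. Let $O$ be a small open neighbourhood in $\widehat K$, and put $V=O\cap K$. Choose $b\in K$ with $bx\in1+O$. For large $n$ we have $y_nbx\in O$. For each such $n$, choose $x'\in K$ so close to $x$ that $bx'\in1+V$ and $y_nbx'\in V$. Then $y_n\in V(1+V)^{-1}$. This set is arbitrarily small, because $\tau$ is a field topology, and the claim follows.

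Now take $b_n\in K$ with $b_nx\to1$. By the claim, $(b_n)$ is a Cauchy sequence, and its limit is an inverse of $x$. If $x\in1+O$, we can also choose $x'_n\in1+V$ with $b_nx'_n\to1$. So $x^{-1}$ lies in the closure of $(1+V)(1+V)^{-1}$. Thus inversion is continuous at $1$, and hence on all of $\widehat K^\times$.

\smallskip
\emph{$\widehat K$ is minimal.} A coarser Hausdorff ring topology $\sigma'$ induces $\tau$ on $K$. Given a closed neighbourhood $V$ in $\widehat K$, choose a $\sigma'$-open neighbourhood $W$ with $W\cap K\subseteq V$. Then $W$ is open in $\widehat K$, so it lies in the closure of $W\cap K$, and hence in $V$. Thus $\sigma'$ is the original topology.

\smallskip
\emph{$\widehat K$ is not strictly minimal.} Let $\sigma$ be as in Proposition~\ref{prop:vector}. The completion of $(K,\sigma)$ is a Hausdorff topological vector space over $\widehat K$. Pull its topology back along the injection $x\mapsto x\cdot1$. This gives a Hausdorff vector topology on $\widehat K$ in which $a_1,a_3,\dots$ tends to $0$, so it differs from the original one.

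For the last assertion, start with a countable $K$ of the required characteristic.
\end{proof}

\section{Further Remarks and Discussion}

We record three immediate consequences.

\begin{corollary}
Let $(K,\tau)$ be one of the minimal fields of Theorems~\ref{thm:main} and~\ref{thm:complete}.
\begin{enumerate}[label=(\roman*)]
\item Some one-dimensional Hausdorff topological vector space over $K$ has a discontinuous linear functional with closed kernel.
\item The affine group $K\rtimes K^\times$ is not a minimal topological group.
\item The topology $\tau$ is not induced by any absolute value or valuation.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\sigma\subsetneq\tau$ be a Hausdorff vector topology. For (i), take the identity map $(K,\sigma)\to(K,\tau)$. For (ii), the product of $\sigma$ and $\tau|_{K^\times}$ is a strictly coarser Hausdorff group topology. For (iii), recall that non-discrete topologies of type V are strictly minimal.
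\end{proof}

\begin{discussion}[Why the places are partial]
For a general polynomial $Q$ without constant term, the value map at an odd level can send both $Q(a)$ and $Q(a^{-1})$ to $\infty$. No actual place could do so. This is consistent because these two elements satisfy no relation of low degree, and the value map is only asked to respect such relations. The element $a$ itself receives no value. A vector topology never has to multiply $a$ by itself, and so is free to treat $a$ as $0$.
\end{discussion}

\begin{discussion}[The three notions]
For non-discrete field topologies we have
\[
\text{type V}\ \Longrightarrow\ \text{strictly minimal}\ \Longrightarrow\ \text{minimal}.
\]
This paper shows that the second arrow cannot be reversed. Whether the first can be reversed is a separate question, recorded in \cite[\S2]{MS}, and we have not addressed it.
\end{discussion}

Our construction needs infinitely many independent transcendentals, both for the tower and for the coefficients of the $Q_{r,j}$. It therefore does not reach fields of finite transcendence degree. The first case to decide is the following.

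\begin{problem}
Does $\mathbb Q$ carry a minimal field topology that is not strictly minimal?
\end{problem}

\end{document}
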